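# The First-Order Theory of Total Recursive Path Orderings

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the first-order theory of ground terms under a recursive path ordering with multiset status is decidable, for every finite signature with a total precedence. As usual, terms are identified up to permutation of arguments, which makes the ordering total. The question goes back to Problem 24 of the RTA list of open problems. Decidability was known for existential formulas and for unary signatures. Our proof is a constraint solver made of five rewriting rules. It turns any formula into a statement about the ordering and the root symbols alone, applied to subtrees reachable from the free variables. We also show that one lexicographic symbol of arity at least two makes the theory undecidable, whatever the rest of the signature. Hence the theory of a total recursive path ordering is decidable if and only if every symbol of arity at least two has multiset status.

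## 1 Introduction

Path orderings are among the main tools for proving termination and for restricting inferences in automated deduction. N. Dershowitz [6] introduced the recursive path ordering, which compares arguments as multisets, and S. Kamin and J.-J. Lévy [13] introduced its lexicographic variant. For a total precedence, H. Comon [3] showed how to solve existential constraints over the lexicographic ordering, and J.-P. Jouannaud and M. Okada [12] did so for orderings with status. R. Nieuwenhuis [20] and then P. Narendran, M. Rusinowitch and R. Verma [19] placed these problems in NP.

Less is known about quantified constraints. R. Treinen [23] proved undecidability for a partial precedence. H. Comon and R. Treinen [4] proved that the $\exists^*\forall^*$ fragment of a lexicographic path ordering is undecidable even for a total precedence, under some assumptions on the signature. On the positive side, P. Narendran and M. Rusinowitch [18] proved decidability for a total precedence on unary symbols and constants. T. Zhang, H. Sipma and Z. Manna [25] gave a quantifier elimination for the Knuth–Bendix ordering. The theory of a total recursive path ordering is asked about in Problem 24 of the RTA list [22] and is recorded as open in [25]. To our knowledge, no decidability result was known for it when a symbol has arity at least two.

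Without an ordering, the theory of trees is well understood since A. Malcev [17] and M. Maher [16]. We start from the solver of K. Djelloul, T.-B.-H. Dao and T. Frühwirth [7]. Its central idea is to divide quantified variables into two classes. A variable that is *reachable* from the free variables has at most one possible value, so its quantifier is no obstacle to negation. The other variables are removed, together with their equations, by giving them generic values.

An ordering destroys this genericity. Let $g$ be binary and consider
$$\exists z\,\exists s\;\bigl(s=g(z,0)\wedge\Psi(z,s)\bigr),$$
where $\Psi$ is a statement about the trees lying between $z$ and $s$. Neither variable is reachable, yet the equation cannot be dropped. If $z$ has root $g$, the trees with root $g$ between $z$ and $s$ are the $g(u,v)$ for which $(u,v)$ lies between the pair of sons of $z$ and the pair $(z,0)$. To describe them we must name the sons of $z$, and then describe the interval between $z$ and its greatest son. This is the original question one level lower, and the process does not stop.

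We stop it as follows. With multiset status, the interval between a tree and its greatest son is, apart from a few explicit cases, so long that first-order logic cannot see where it begins. This replaces the genericity argument of [7]. We also enlarge reachability by finitely many *head* functions. The unreachable equations can then be removed one at a time, starting with the one that has the greatest argument.

Several ingredients have precedents. Case analysis on the order of subterms comes from [3, 12], and constraints on the gaps between terms appear in [25]. V. Kuncak and M. Rinard [14] combined elimination in term algebras with the composition method of S. Feferman and R. Vaught [10]. Our undecidability proof reuses the idea of [4] that the ordering can recognize the members of a sorted list.

### Overview of the paper

Section 2 divides the ordered set of trees into blocks and measures the distance between a tree and its greatest son. Section 3 shows that the ordering with its root labels has a decidable theory, and that a construction operation can be removed from a formula about this ordering. Section 4 gives the rewriting rules and the solver. Section 5 treats the lexicographic status and completes the classification. A short discussion follows.

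The distance estimates, the solver, the decidability theorem for arbitrary arities and the classification are the contributions of this paper.

## 2 The structure of trees under a path ordering

### 2.1 What is a recursive path ordering?

Let $F$ be a finite set of function symbols of fixed arities, totally ordered by a *precedence*
$$f_1\prec f_2\prec\dots\prec f_n .$$
We assume that $F$ contains a constant and a non-constant symbol, since otherwise there are only finitely many ground terms. Each symbol has a *status*, multiset or lexicographic. The two coincide in arity at most one, and we give such symbols multiset status.

A *tree* is a ground term taken up to permutation of the arguments of symbols with multiset status. Its *root* is its top symbol and its *sons* are the arguments of that symbol. The set of trees is denoted by $Tr$.

**Definition 2.1.1.** Let $s=f(s_1,\dots,s_k)$ and $t=g(t_1,\dots,t_l)$. Then $s>t$ if one of the following holds:

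1. $s_j\ge t$ for some $j$;
2. $f\succ g$ and $s>t_j$ for all $j$;
3. $f=g$, $s>t_j$ for all $j$, and $(s_1,\dots,s_k)$ is greater than $(t_1,\dots,t_k)$ in the multiset or the lexicographic extension of $>$, according to the status of $f$.

It is classical [6, 13] that this relation well-orders $Tr$ and that every tree is greater than its sons. The least tree is therefore a constant, which we denote by $0$. It need not be the least symbol.

We write $\mathcal T$ for the structure $(Tr,(f)_{f\in F},<)$, in which $=$ is identity of trees. Equivalently, one may work with ground terms and read $=$ as the equivalence associated with the path ordering.

**Until the end of Section 4, every symbol has multiset status.** A tuple $\bar z=(z_1,\dots,z_k)$ is *sorted* if $z_1\ge\dots\ge z_k$. A tree with root $g$ is $g(\bar z)$ for exactly one sorted tuple $\bar z$, and we always write it in this way. On sorted tuples of the same length the multiset order is the lexicographic order, which we also denote by $<$. We write $\bar 0$ for a possibly empty list of zeros.

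**Property 2.1.2.**

1. For sorted tuples, $g(\bar y)<g(\bar z)$ if and only if $\bar y<\bar z$.
2. If the root of $u$ is above $f$ in the precedence, then $f(\bar z)<u$ if and only if all the $z_j$ are less than $u$.

*Proof.* If $\bar y<\bar z$, then $y_j\le y_1\le z_1<g(\bar z)$ for all $j$, so clause 3 applies. The converse follows by totality. In the second point, one direction is clause 2, and the other holds because a tree is greater than its sons. ∎

### 2.2 Heads and blocks

For $1\le i\le n+1$, let $C_i$ consist of $0$ and of the trees whose root is some $f_j$ with $j\ge i$. Thus
$$Tr=C_1\supseteq C_2\supseteq\dots\supseteq C_{n+1}=\{0\}.$$

**Property 2.2.1.** For every tree $t$, there is a greatest element of $C_i$ that is at most $t$. We denote it by $H_i(t)$ and call it the *$i$-head* of $t$. If $t=f_j(\bar z)$ with $j<i$, then $H_i(t)=0$ when $f_j$ is a constant, and $H_i(t)=H_i(z_1)$ otherwise.

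*Proof.* We use induction on $t$. If $t\in C_i$, then $H_i(t)=t$. Otherwise $t=f_j(\bar z)$ with $j<i$. By Property 2.1.2, an element of $C_i\setminus\{0\}$ exceeds $t$ as soon as it exceeds all the sons of $t$. If $t$ is a constant, the only element of $C_i$ that is at most $t$ is therefore $0$. If it is not, the elements of $C_i$ that are at most $t$ are those that are at most $z_1$. ∎

**Definition 2.2.2.** For $h\in C_i$, the *$i$-block* of $h$ is the interval
$$B_i(h)=\{t\mid H_i(t)=h\}.$$
For $i\le n$ and $h\in C_{i+1}$, we put
$$R_i(h)=\bigl(C_i\cap B_{i+1}(h)\bigr)\setminus\{h\}.$$

The elements of $R_i(h)$ have root $f_i$ and are different from $0$. We have $B_1(h)=\{h\}$ and $B_{n+1}(0)=Tr$. Each block is an ordered sum of blocks of the preceding level:
$$B_{i+1}(h)=B_i(h)+\sum_{u\in R_i(h)}B_i(u).\tag{1}$$

**Example 2.2.3.** Let $0\prec a\prec g$, with $a$ unary and $g$ binary. The ordering begins
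$$0<a(0)<a(a(0))<\dots<g(0,0)<a(g(0,0))<\dots<g(a(0),0)<\dots$$
The function $H_3$ removes all the leading symbols $a$. The $3$-block of $h$ is $\{h,a(h),a(a(h)),\dots\}$.

From now on, $\ell$ is the least index of a non-constant symbol.

**Property 2.2.4.** Let $h\in C_{i+1}$ in the first two points.

1. If $f_i$ is a constant, then $R_i(h)=\{f_i\}$ when $h=0$ and $f_i\ne0$. In the other cases $R_i(h)$ is empty.
2. If $f_i$ has arity $k\ge1$, let $S_i(h)$ be the set of sorted $k$-tuples whose first component is in $B_{i+1}(h)$. Then $\bar z\mapsto f_i(\bar z)$ is an order isomorphism from $S_i(h)$ onto $R_i(h)$.
3. If $i>\ell$, no $i$-block has a greatest element.

*Proof.* The first two points follow from Properties 2.2.1 and 2.1.2. For the third, $f_\ell(t,\bar0)$ is greater than $t$ and has the same $i$-head. ∎

### 2.3 The distance between a tree and its greatest son

In this subsection, $g=f_i$ has arity $k\ge 1$, $h\in C_{i+1}$ and $R=R_i(h)$. The ordinal product $\alpha\cdot\beta$ is the sum of $\beta$ copies of $\alpha$.

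**Definition 2.3.1.** For $s=g(\bar z)\in R$, define two ordinals:

- $\eta(s)$ is the order type of $\{u\in R\mid u<s\}$;
- $\delta(s)$ is the order type of $\{u\in R\mid z_1<u<s\}$.

The pair $(i,h)$ is *slow* if $i=\ell$ and either $k=1$ or $h=0$. Otherwise it is *fast*.

Let $t=H_i(z_1)$. Since $z_1\in B_{i+1}(h)$, there are two possibilities. If $t=h$, no element of $R$ is at most $z_1$, and $\delta(s)=\eta(s)$. Otherwise $t$ is the greatest element of $R$ that is at most $z_1$. Then $\delta(s)$ is the order type of the elements of $R$ strictly between $t$ and $s$, and
$$\eta(s)=\eta(t)+1+\delta(s).\tag{2}$$

**Property 2.3.2.** Let $(i,h)$ be fast, $s=g(\bar z)\in R$ and $t=H_i(z_1)\in R$. Then
$$\delta(s)\ge\omega\cdot(1+\delta(t)).$$

*Proof.* Write $t=g(\bar y)$, so that $h\le y_1<t\le z_1$. If $y_1<w<t$, every sorted tuple with first component $w$ gives an element of $R$ strictly between $t$ and $s$.

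*Case 1: $i>\ell$.* The map $w\mapsto g(w,\bar0)$ shows that $\delta(s)$ is at least the order type of the open interval $(y_1,t)$. This interval consists of the part of the $i$-block of $y_1$ above $y_1$, followed by $\delta(t)$ whole $i$-blocks. Each of these $1+\delta(t)$ pieces is infinite by Property 2.2.4(3).

*Case 2: $i=\ell$.* Then $k\ge2$ and $h\ne0$. There are infinitely many trees $v<h$, because the infinite block $B_{\ell+1}(0)$ lies below $h$. Each of the $\delta(t)$ elements $w$ of $R$ in $(y_1,t)$ thus gives infinitely many trees $g(w,v,\bar0)$ between $t$ and $s$. Hence $\delta(s)\ge\omega\cdot\delta(t)$, which suffices if $\delta(t)$ is infinite.

Suppose that $\delta(t)$ is finite. The trees $g(y_1,v,\bar0)$ with $v<y_2$ are elements of $R$ in $(y_1,t)$, so $y_2$ has finitely many predecessors. There are then infinitely many $v$ with $y_2<v<h$. The corresponding trees $g(y_1,v,\bar0)$ lie between $t$ and $s$, below all the trees already counted. They supply the missing copy of $\omega$. ∎

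**Property 2.3.3.** Let $(i,h)$ be fast.

1. For every $s\in R$, either $\delta(s)=\eta(s)$ or $\delta(s)\ge\omega^\omega$.
2. The order type of $R$ is $\omega^\omega\cdot\gamma$ for some $\gamma>0$.

*Proof, first part.* We use induction on $s=g(\bar z)$. Let $t=H_i(z_1)$. The case $t=h$ was noted above, so let $t\in R$. If $\delta(t)\ge\omega^\omega$, then $\delta(s)\ge\omega^\omega$ by Property 2.3.2.

Otherwise $\eta(t)=\delta(t)<\omega^\omega$ by the induction hypothesis. Choose a finite $d$ with $\omega^d\le1+\eta(t)<\omega^{d+1}$. Then $\eta(t)+1<\omega^{d+1}$, while $\delta(s)\ge\omega^{d+1}$ by Property 2.3.2. So $\delta(s)$ absorbs the first two summands of (2), and $\eta(s)=\delta(s)$.

*Proof, second part.* The set $R$ contains $g(h,\bar 0)$. Take any $s_0\in R$ and put $s_{j+1}=g(s_j,\bar0)$. Property 2.3.2 gives $\delta(s_j)\ge\omega^j$ for $j\ge1$, and the trees counted by $\delta(s_j)$ lie above $s_0$. Every non-empty final segment of $R$ therefore has order type at least $\omega^\omega$. Hence the remainder of the order type of $R$ modulo $\omega^\omega$ is zero. ∎

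When a tree $t$ has finitely many predecessors, we write $|t|$ for their number.

**Property 2.3.4.** Let $(i,h)$ be slow. Then $R$ has order type $\omega$.

1. If $h\ne0$, then $\delta(s)=0$ for every $s\in R$.
2. If $h=0$, the block $B_{\ell+1}(0)$ consists of constants $0=c_0<\dots<c_m$ followed by $R$. For $s=g(\bar z)\in R$ we have
$$|s|=m+1+\#\{\bar y\text{ sorted}\mid\bar y<\bar z\}.\tag{3}$$
With $p=|z_1|$, we have $\delta(s)=\min(p,m)$ if $k=1$, and $\delta(s)\ge p(p-1)/2$ if $k\ge2$.

*Proof.* All the symbols below $f_\ell$ are constants. By (1) and Property 2.2.4(1), the block $B_\ell(0)$ is a finite set of constants and the other $\ell$-blocks are singletons. So $B_{\ell+1}(h)$ is $B_\ell(h)$ followed by $R$.

If $h\ne0$, then $k=1$ and this block is $h<g(h)<g(g(h))<\dots$, which gives the first point.

If $h=0$, the predecessors of $g(\bar z)$ are the $c_j$ and the $g(\bar y)$ with $\bar y<\bar z$. All the components of such a $\bar y$ are at most $z_1$. By induction there are finitely many of them, and (3) follows.

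If $k=1$, the trees strictly between $z_1$ and $s$ have ranks $p+1,\dots,p+m$. Those in $R$ have rank at least $m+1$, and there are $\min(p,m)$ of them.

If $k\ge2$, the tuples $(y_1,y_2,\bar0)$ with $y_2\le y_1<z_1$ give $|s|\ge m+1+p(p+1)/2$. So at least $m+p(p-1)/2$ trees lie strictly between $z_1$ and $s$, and at most $m$ of them are constants. ∎

## 3 The theory of the labelled order

### 3.1 Formal preliminaries

A *labelled order* is a possibly empty linear order in which each element carries one label from $F$. An *order formula* is a first-order formula built from $=$, $<$ and one unary predicate $P_f$ for each label $f$. It contains no function symbol.

Let $\mathcal L$ be the order $(Tr,<)$ in which each tree is labelled by its root. Each $P_f$ is definable in $\mathcal T$, so order formulas may be regarded as formulas of $\mathcal T$. The statements $x=0$, $x\in C_i$, $y=H_i(x)$ and, for a fixed integer $p$, $|x|=p$, are all order formulas.

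Two orders have the same *$r$-type* if they satisfy the same sentences of quantifier rank at most $r$. There are finitely many $r$-types, and each is described by a sentence. We write $\equiv$ for elementary equivalence. We write $A+A'$ for an ordered sum, and $A\cdot J$ for the sum of copies of $A$ indexed by a linear order $J$.

We use the following classical facts. The first two belong to the composition method [9, 10, 15]. For the third, see [8] and [21, Chapter 6].

**Property 3.1.1.**

1. The $r$-type of $A+A'$ is computable from those of $A$ and $A'$. If all the $A_j$ have the $r$-type of $A$, then $\sum_{j\in J}A_j$ has the $r$-type of $A\cdot J$. This type is computable from the $r$-types of $A$ and $J$.
2. The truth value of an order formula of rank at most $r$ at a tuple of points is computable from the following data: the order and equalities between the points, their labels, and the $r$-types of the open intervals into which they cut the order, including the two outer intervals.
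3. All finite unlabelled orders with at least $2^r$ elements have the same $r$-type. For a fixed $\rho<\omega^\omega$, all the ordinals $\omega^\omega\cdot\gamma+\rho$ with $\gamma>0$ are elementarily equivalent. The $r$-types of $\omega$ and $\omega^\omega$ are computable from $r$.

### 3.2 The types of the blocks

Define ordinals $\rho_i$ and $\rho_i^0$ by the following table.

| symbol $f_i$ | $\rho_i$ | $\rho_i^0$ |
|---|---|---|
| the constant $0$ | $0$ | $0$ |
| another constant | $0$ | $1$ |
| $i=\ell$, unary | $\omega$ | $\omega$ |
| $i=\ell$, arity at least 2 | $\omega^\omega$ | $\omega$ |
| $i>\ell$, non-constant | $\omega^\omega$ | $\omega^\omega$ |

By Properties 2.2.4, 2.3.3, 2.3.4 and 3.1.1(3), as unlabelled orders,
$$R_i(h)\equiv\rho_i\ \text{ for }h\ne0,\qquad R_i(0)\equiv\rho_i^0 .\tag{4}$$

Let $[f]$ be a single point labelled $f$. Starting from $A_1=A_1^0=\emptyset$, put
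$$D_i=[f_i]+A_i,\qquad A_{i+1}=A_i+D_i\cdot\rho_i,\qquad A^0_{i+1}=A^0_i+D_i\cdot\rho_i^0 .$$
All the $r$-types of these labelled orders are computable by Property 3.1.1.

**Property 3.2.1.** For $h\in C_i$, the labelled order $B_i(h)\setminus\{h\}$ is elementarily equivalent to $A_i$ if $h\ne0$, and to $A_i^0$ if $h=0$. Consequently, for $h\in C_{i+1}$ and $J\subseteq R_i(h)$,
$$\bigcup_{u\in J}B_i(u)\equiv D_i\cdot J.$$

*Proof.* The first statement is trivial for $i=1$. Suppose that it holds for $i$. Each $u\in R_i(h)$ is different from $0$ and has label $f_i$, so $B_i(u)\equiv D_i$. Property 3.1.1(1) gives the second statement for $i$. Together with (1) and (4), this gives the first statement for $i+1$. ∎

**Theorem 3.2.2.** The first-order theory of $\mathcal L$ is decidable.

*Proof.* We have $\mathcal L=B_{n+1}(0)\equiv[0]+A^0_{n+1}$. ∎

**Example 3.2.3.** For the signature of Example 2.2.3,
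$$\mathcal L\equiv[0]+[a]\cdot\omega+\bigl([g]+[a]\cdot\omega\bigr)\cdot\omega^\omega .$$

### 3.3 Removing a construction operation

**Definition 3.3.1.** Let $X(\bar x)$ be an order, labelled or not, depending on a tuple of trees. It has *definable type* if, given $r$ and an $r$-type $\tau$, one can compute an order formula that holds at $\bar x$ in $\mathcal L$ exactly when $X(\bar x)$ has $r$-type $\tau$. If $\bar x$ is subject to a stated condition, the formula need only be correct under that condition.

A set of trees defined by an order formula with parameters $\bar x$ has definable type: it suffices to relativize the sentence describing $\tau$. The same holds for a definable set of $k$-tuples under the lexicographic order, since each quantifier can be replaced by $k$ quantifiers. By Property 3.1.1(1), having definable type is preserved by finite sums and by $J\mapsto D_i\cdot J$. It is also preserved by case distinctions expressed by order formulas.

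In the rest of this subsection, $g=f_i$ has arity $k\ge1$.

**Property 3.3.2.** As a function of the sorted tuple $\bar z$, the ordinal $\delta(g(\bar z))$ has definable type.

*Proof.* Let $s=g(\bar z)$ and $h=H_{i+1}(z_1)$. An order formula tells whether $h=0$, and hence whether $(i,h)$ is fast.

Suppose that $(i,h)$ is fast. If $\delta(s)\ge\omega^\omega$, then $\eta(s)$, which has the form $\alpha+\delta(s)$, is also at least $\omega^\omega$ and has the same remainder modulo $\omega^\omega$. Properties 2.3.3(1) and 3.1.1(3) therefore give $\delta(s)\equiv\eta(s)$ in all cases. By Property 2.2.4(2), $\eta(s)$ is the order type of the definable set of tuples $\{\bar y\in S_i(h)\mid\bar y<\bar z\}$.

Suppose that $(i,h)$ is slow. If $h\ne0$, then $\delta(s)=0$. If $h=0$, then $\delta(s)$ is finite. Given $r$, choose $p_0\ge\max(m,1)$ with $p_0(p_0-1)/2\ge2^r$. By Property 2.3.4, all the tuples with $|z_1|\ge p_0$ give the same $r$-type: that of $m$ if $k=1$, and that of $2^r$ if $k\ge2$. Only finitely many tuples remain. Each is defined by the ranks of its components, and its value of $\delta$ can be computed from (3). ∎

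**Definition 3.3.3.** Let $\bar z$ be a sorted $k$-tuple and $w$ a tree. A $k$-tuple $\bar y$ *opens $w$ above $\bar z$* if at least one of the following holds:

- (a) $H_i(w)\le z_1$;
- (b) the root of $H_i(w)$ is not $g$;
- (c) $\bar y$ is sorted and $H_i(w)=g(\bar y)$.

In cases (a) and (b), every tuple $\bar y$ will do. This is what will prevent the infinite descent described in the introduction.

**Property 3.3.4.** From an order formula $\Psi(v,w_1,\dots,w_q)$, one can compute an order formula $\Psi^g$ such that
$$\Psi(g(\bar z),w_1,\dots,w_q)\iff\Psi^g(\bar z,w_1,\dots,w_q,\bar y_1,\dots,\bar y_q)$$
whenever $\bar z$ is sorted and each $\bar y_j$ opens $w_j$ above $\bar z$.

*Proof.* Put $s=g(\bar z)$, $h=H_{i+1}(z_1)$, $B=B_{i+1}(h)$, $R=R_i(h)$ and $S=S_i(h)$. Put also
$$X=\{u\mid H_i(u)\le z_1\}.$$
The sets $B$, $S$ and $X$ are defined by order formulas in $\bar z$. The set $X$ is the initial segment of $\mathcal L$ that ends with the $i$-block of $z_1$. It does not contain $s$. The trees above $X$ and below $s$ form the $i$-blocks of the elements of $R$ in $(z_1,s)$.

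Write $S_{>\bar z}$ for the set of elements of $S$ above $\bar z$, and $S(\bar y,\bar z)$ for an open interval of $S$. Below, $u>B$ means that $u$ is above every element of $B$. Properties 2.2.4(2) and 3.2.1 give
$$(-\infty,s)\equiv X+D_i\cdot\delta(s),\qquad (s,+\infty)\equiv A_i+D_i\cdot S_{>\bar z}+\{u\mid u>B\}.$$
By Property 3.3.2, both intervals have definable type in $\bar z$.

Now let $\bar y$ open $w$ above $\bar z$. We show that order formulas in $(\bar z,w,\bar y)$ determine how $w$ compares with $s$, and that the open interval between them has definable type. There are three cases, and order formulas distinguish them.

*Case 1: $w\in X$.* Then $w<s$ and
$$(w,s)\equiv\{u\in X\mid u>w\}+D_i\cdot\delta(s).$$

*Case 2: $w\in B\setminus X$.* Let $t=H_i(w)$. Then $h\le z_1<t\le w$, so $t\in R$. Conditions (a) and (b) fail, and therefore $t=g(\bar y)$ with $\bar y\in S$.

- If $\bar y<\bar z$, then $w<s$ and $(w,s)\equiv\{u\in B_i(t)\mid u>w\}+D_i\cdot S(\bar y,\bar z)$.
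- If $\bar y=\bar z$, then $s=t=H_i(w)$. The comparison and the interval are then defined from $w$ alone.
- If $\bar y>\bar z$, then $w>s$ and $(s,w)\equiv A_i+D_i\cdot S(\bar z,\bar y)+\{u\mid t\le u<w\}$.

*Case 3: $w\notin B\cup X$.* Then $w>z_1$, so $w>B$. Hence $w>s$ and
$$(s,w)\equiv A_i+D_i\cdot S_{>\bar z}+\{u\mid u>B,\ u<w\}.$$

Every summand in these expressions has definable type.

Finally, apply Property 3.1.1(2) to the points $s,w_1,\dots,w_q$. The label of $s$ is $g$. We have just expressed its position among the $w_j$ and the types of the intervals with endpoint $s$. The remaining labels, comparisons and intervals are defined directly from the $w_j$. We take for $\Psi^g$ the finite disjunction of the descriptions that make $\Psi$ true. ∎

## 4 Solving first-order constraints in $\mathcal T$

All equivalences in this section are meant in $\mathcal T$.

### 4.1 Solved formula

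For $j$ between $1$ and the greatest arity in $F$, let $\pi_j(t)$ be the $j$-th son of $t$ in sorted order. If $t$ has fewer than $j$ sons, let $\pi_j(t)=0$. The functions $\pi_j$ and $H_i$ are first-order definable in $\mathcal T$.

**Definition 4.1.1.** A *reachable term* is obtained from a variable by finitely many applications of the $\pi_j$ and the $H_i$. A *solved formula* is an expression $\Psi(t_1,\dots,t_q)$, where $\Psi$ is an order formula and the $t_j$ are reachable terms built on free variables of the expression.

Reachable terms play the role of the reachable variables of [7]: their values are determined by the free variables. The quantifiers inside $\Psi$ concern only the labelled order. Solved formulas are closed under Boolean connectives, and a solved formula without free variables is an order sentence.

**Example 4.1.2.** Let $F=\{0\prec g\}$ with $g$ binary. By Property 2.1.2, the formula $\exists u\,(x<g(u,u)\wedge g(u,u)<y)$ is equivalent to the solved formula
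$$\exists u\,\Bigl(\bigl(x=0\vee(\pi_1(x)\le u\wedge\pi_2(x)<u)\bigr)\wedge u<\pi_1(y)\Bigr).$$

### 4.2 Working formula

A *sorted equation* is an expression $v\doteq g(z_1,\dots,z_k)$, where $g$ is non-constant and $v,z_1,\dots,z_k$ are variables. It means
$$v=g(z_1,\dots,z_k)\wedge z_1\ge\dots\ge z_k.$$
We call $z_1$ its *leading variable*.

**Definition 4.2.1.** A *working formula* has the form
$$\exists\bar v\,\bigl(E\wedge\Psi(\bar v,\bar t)\bigr).$$
Here $E$ is a finite set of sorted equations, read as a conjunction, whose variables all belong to $\bar v$. The formula $\Psi$ is an order formula, and $\bar t$ is a list of reachable terms built on free variables. The *weight* of the working formula is the number of equations in $E$.

**Property 4.2.2.** If $\varphi$ is solved, then $\exists x\,\varphi$ is effectively equivalent to a finite disjunction of working formulas, without new free variables.

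*Proof.* Introduce an existentially quantified variable $v_t$ for each subterm $t$ of the reachable terms of $\varphi$ that are built on $x$, taking $v_x=x$. Replace these reachable terms by the corresponding variables.

For $t=H_i(t')$, add the order formula $v_t=H_i(v_{t'})$. For $t=\pi_j(t')$, take a disjunction over the possible roots $f$ of $v_{t'}$. If $f$ has arity less than $j$, add $P_f(v_{t'})\wedge v_t=0$. Otherwise add $v_{t'}\doteq f(\bar z)\wedge v_t=z_j$, where $\bar z$ consists of new existentially quantified variables. Distributing the disjunctions gives the result. ∎

### 4.3 Rewriting rules

For an equation $\varepsilon\in E$ with leading variable $z_1$, let $M_\varepsilon$ be the order formula stating that $z_1$ is at least the leading variable of every equation of $E$.

In rules (R3) to (R5), $\varepsilon$ is the equation $v\doteq g(\bar z)$ with $g=f_i$, and $E'=E\setminus\{\varepsilon\}$.

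$$\begin{array}{llcl}
\text{(R1)}&\exists\bar v u\,(E\wedge\Psi)&\Longrightarrow&\exists\bar v\,(E\wedge(\exists u\,\Psi))\\[1mm]
\text{(R2)}&\exists\bar v\,(E\wedge\Psi)&\Longrightarrow&\bigvee_{\varepsilon\in E}\exists\bar v\,(E\wedge M_\varepsilon\wedge\Psi)\\[1mm]
\text{(R3)}&\exists\bar v\,(E\wedge M_\varepsilon\wedge\Psi)&\Longrightarrow&\mathit{false}\\[1mm]
\text{(R4)}&\exists\bar v\,(E\wedge M_\varepsilon\wedge\Psi)&\Longrightarrow&\exists\bar v\,(E'\wedge M_\varepsilon\wedge\bar y=\bar z\wedge\Psi)\\[1mm]
\text{(R5)}&\exists\bar v'v\,(E\wedge M_\varepsilon\wedge\Psi(v,\bar w))&\Longrightarrow&\exists\bar v'\,(E'\wedge M_\varepsilon\wedge z_1\ge\dots\ge z_k\wedge\Psi^g(\bar z,\bar w,\bar y_1,\dots,\bar y_q))
\end{array}$$

The conditions of application are as follows.

- In (R1), $u$ does not occur in $E$.
- In (R2), $E$ is non-empty and every variable of $\bar v$ occurs in $E$.
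- In (R3), either $v$ occurs in a right-hand side of $E$, or $E$ contains an equation $v\doteq f(\bar y)$ with $f\ne g$.
- In (R4), $E'$ contains an equation $v\doteq g(\bar y)$.
- In (R5), every quantified variable occurs in $E$, and neither (R3) nor (R4) applies.

In (R5), the list $\bar w=w_1,\dots,w_q$ consists of the variables of $\bar v'$ and the reachable terms $\bar t$. The formula $\Psi^g$ is given by Property 3.3.4, and the tuples $\bar y_j$ are chosen as follows:

1. if $w_j$ is one of the terms $\bar t$, then $\bar y_j=(\pi_1(H_i(w_j)),\dots,\pi_k(H_i(w_j)))$;
2. if $w_j$ is the left-hand side of an equation $w_j\doteq g(\bar y)$ of $E'$, then $\bar y_j=\bar y$, for any one such equation;
3. otherwise $\bar y_j=\bar z$.

Rule (R5) may create reachable terms, but it adds neither an equation nor a variable to the outer quantifier.

The rules are applied in rounds. A round first applies (R1) as long as possible. If $E$ is then empty, it stops. Otherwise it applies (R2), and then applies to each disjunct the first applicable rule among (R3), (R4) and (R5), using the equation $\varepsilon$ that indexes this disjunct.

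**Property 4.3.1.** Repeated rounds transform every working formula into an equivalent solved formula, without new free variables.

*Proof, first part: correctness.* Rule (R1) is logically valid. Rule (R2) is correct because one of the leading variables has the greatest value.

For (R3), assume $E\wedge M_\varepsilon$. Every variable in a right-hand side is at most the leading variable of that equation, and hence at most $z_1<v$. So $v$ cannot occur in a right-hand side. Nor can it have two different roots.

Rule (R4) is correct because a tree has a unique sorted tuple of sons.

Consider (R5). Since (R3) and (R4) do not apply, $v$ occurs neither in $E'$, nor in $M_\varepsilon$, nor in $\bar z$. The left-hand side is therefore equivalent to
$$\exists\bar v'\,\bigl(E'\wedge M_\varepsilon\wedge z_1\ge\dots\ge z_k\wedge\Psi(g(\bar z),\bar w)\bigr).$$
Take values that satisfy $E'\wedge M_\varepsilon\wedge z_1\ge\dots\ge z_k$. By Property 3.3.4, it is enough to check that each $\bar y_j$ opens $w_j$ above $\bar z$.

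With the first choice of $\bar y_j$, condition (b) or condition (c) of Definition 3.3.3 holds. With the second choice, $H_i(w_j)=w_j$ and (c) holds. With the third choice, $w_j$ is a variable occurring in $E$, and there are three possibilities.

- It occurs in a right-hand side. Then $H_i(w_j)\le w_j\le z_1$, so (a) holds.
- There is an equation $w_j\doteq f(\bar y)$ with $f\succ g$. Then $H_i(w_j)=w_j$ has root $f$, so (b) holds.
- There is an equation $w_j\doteq f(\bar y)$ with $f\prec g$. Property 2.2.1 and $M_\varepsilon$ give $H_i(w_j)=H_i(y_1)\le y_1\le z_1$, so (a) holds.

Thus (R5) is correct.

*Proof, second part: termination.* A round applied to a working formula of positive weight produces a finite disjunction. Each disjunct is *false* or a working formula of smaller weight. At weight zero, (R1) moves all the quantifiers into the order formula and leaves a solved formula. By induction on the weight, we end with a finite disjunction of solved formulas, which is solved. No rule introduces a free variable. ∎

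### 4.4 The solving algorithm

Let $\varphi$ be a first-order formula of $\mathcal T$.

1. Using auxiliary quantified variables, rewrite $\varphi$ with $\neg$, $\wedge$ and $\exists$ from atoms of the forms $x=y$, $x<y$ and $x=f(y_1,\dots,y_k)$.
2. Replace each atom $x=f(y_1,\dots,y_k)$ by the solved formula
$$P_f(x)\wedge\bigvee_{\sigma}\bigwedge_{j=1}^k\pi_j(x)=y_{\sigma(j)},$$
where $\sigma$ ranges over the permutations of $\{1,\dots,k\}$. The other atoms are already solved.
3. Work from the innermost subformulas outwards. Negation and conjunction preserve solved formulas. For an existential quantifier, apply Property 4.2.2 and then Property 4.3.1.

All these steps are effective, uniformly in the signature and the precedence. We have proved the following theorem.

**Theorem 4.4.1.** Suppose that every symbol has multiset status. Then every first-order formula is effectively equivalent in $\mathcal T$ to a solved formula without new free variables.

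**Corollary 4.4.2.** For every finite signature and every total precedence, the first-order theory of the recursive path ordering with multiset status is decidable.

*Proof.* A sentence is transformed into an order sentence, and Theorem 3.2.2 decides it. ∎

**Example 4.4.3.** Let $F=\{0\prec g\}$ with $g$ binary. By (3), the map $t\mapsto|t|$ identifies $\mathcal T$ with the natural numbers, their usual order and the symmetric function given by
$$g(x,y)=1+\frac{x(x+1)}2+y\qquad\text{for }x\ge y.$$
This structure therefore has a decidable theory. In contrast, the natural numbers with their order and Cantor's pairing function have an undecidable theory [2].

## 5 The lexicographic status

We now allow both statuses. Suppose that some symbol $f$ of arity at least two has lexicographic status. We make no assumption on its place in the precedence or on the other symbols. The argument adapts the use of sorted lists in [4]. It does not retain the $\exists^*\forall^*$ bound of that paper.

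### 5.1 Coding finite sets

Write $\langle x,y\rangle$ for $f(x,y,\bar0)$. This operation is injective. Let $\mathit{In}(x,z)$ be the formula
$$\exists y\,\Bigl(\langle x,y\rangle\le z\wedge\forall x'y'\,\bigl((x\le x'\wedge\langle x',y'\rangle\le z)\rightarrow\langle x',y'\rangle\le\langle x,y\rangle\bigr)\Bigr).$$

**Property 5.1.1.** For every finite set $A$ of trees, there is a tree $z$ such that $\mathit{In}(x,z)$ holds exactly when $x\in A$.

*Proof.* Let $A=\{x_1<\dots<x_q\}$. Put $z_{q+1}=0$, $z_j=\langle x_j,z_{j+1}\rangle$ and $z=z_1$. Fix a tree $x$. Let $j$ be the least index with $x\le x_j$, or $q+1$ if there is none. Let $U$ be the set of trees $\langle x',y'\rangle$ with $x'\ge x$.

Take $u=\langle x',y'\rangle\in U$ and $l<j$, and suppose that $u>z_{l+1}$. We have $u>x'>x_l$ and $u>0$, so $u$ exceeds all the sons of $z_l$. Since $x'>x_l$, clause 3 of Definition 2.1.1 gives $u>z_l$. By descending induction on $l$, every element of $U$ above $z_j$ is above $z$.

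If $j=q+1$, no element of $U$ is therefore at most $z$. Then $\mathit{In}(x,z)$ fails, and $x\notin A$.

If $j\le q$, then $z_j$ is the greatest element of $U$ that is at most $z$. The formula $\mathit{In}(x,z)$ says that this element has first argument $x$. This means $x=x_j$, which is equivalent to $x\in A$. ∎

### 5.2 The classification

We use Trakhtenbrot's inseparability theorem [24], in its form for one binary relation (see [1]). It states that no decidable set of sentences contains all the valid sentences and excludes all those that fail in some finite structure.

**Theorem 5.2.1.** Let $F$ be a finite signature with a constant, a total precedence and a status for each symbol. The first-order theory of the associated recursive path ordering is decidable if and only if every symbol of arity at least two has multiset status.

*Proof.* One direction is Corollary 4.4.2. For the other, let $f$ be as above and let $\psi$ be a sentence about one binary relation. Define $\psi^*(z,z')$ by relativizing the quantifiers of $\psi$ to $\mathit{In}(\cdot,z)$ and interpreting the relation by $\mathit{In}(\langle x,y\rangle,z')$. Consider the sentence
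$$\forall z z'\,\bigl((\exists x\,\mathit{In}(x,z))\rightarrow\psi^*(z,z')\bigr).$$

If $\psi$ is valid, this sentence is true in $\mathcal T$. Suppose instead that $\psi$ fails in a finite structure. Since $Tr$ is infinite, we may take the elements of this structure to be trees. Property 5.1.1 provides a code $z$ for its domain and a code $z'$ for the trees $\langle x,y\rangle$ with $(x,y)$ in its relation. The sentence is then false in $\mathcal T$.

A decision procedure for $\mathcal T$ would thus contradict the inseparability theorem. ∎

## 6 Discussion and conclusion

We have determined which total recursive path orderings on a finite signature have a decidable first-order theory. The two statuses differ in what the ordering can locate inside a tree. With multiset status, it locates a fixed number of heads, and the reachability method of [7] goes through once these heads are counted as reachable. With lexicographic status, it locates a subtree that depends on a parameter, and this is enough to code all finite sets.

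No decision procedure can be efficient in the worst case. If $g$ has multiset status and arity at least two, the map $(x,y)\mapsto g(g(x,y,\bar0),x,\bar0)$ is injective. The theory of any structure with a pairing function has non-elementary complexity [11]. We have not implemented the solver, and the complexity of fragments with few quantifier alternations remains to be studied.

Finally, our equality is the equivalence for which the path ordering is total. One could add syntactic identity as a second relation, distinguishing $g(s,t)$ from $g(t,s)$. This gives a richer structure, in which the ordering is no longer total. Theorem 4.4.1 does not cover it, and we leave its decidability open.
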